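\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\itr}{int}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\title{Sharp Sperner bounds for Hopf classes\\ and the limits of the spherical comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Label a triangulated $(m+1)$-ball with $n+2$ colors so that its boundary maps to $S^n$. Under restrictions on $m-n$ or on the count, Musin showed that a geometric triangulation has at least as many fully labeled simplices as a spherical minimum attached to the boundary class. We prove that a nonzero Hopf invariant forces $\binom{2n+1}{n}-1$ fully labeled simplices in every triangulated $2n$-ball. This number equals the spherical minimum for such classes in the image of $J$, so the comparison extends to them. We also find the least number of maximal simplices over a target facet, for which only a cubic lower bound was known. For the nonzero class in $\pi_4(S^2)$ we obtain the bound twenty, disproving Musin's conjectured value nine.

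We then show that the unrestricted comparison is false for PL balls, by a factor exponential in the dimension. For geometric triangulations it remains open. The proofs use product tensors, intersecting families of color sets, and Haefliger's framed knots.
\end{abstract}

\section{Introduction}\label{sec:intro}

A labeling of a triangulated ball whose boundary map is not null-homotopic must have a fully labeled simplex. Musin \cite{Mus} asked how many there must be, and compared their number with a minimum taken over maps between spheres. We study how far this comparison reaches. Our main tool is an inequality that turns the homology class of a fibre into a binomial lower bound for its number of vertices.

\subsection{Labeled balls and the comparison}

A \emph{labeled ball} $(T,L)$ is a finite simplicial complex $T$ homeomorphic to the oriented ball $D^{m+1}$, with vertex labels, or colors, in $\{0,\ldots,n+1\}$, such that no simplex of $\partial T$ carries all the labels. The labels define a simplicial map $f:T\to\Delta^{n+1}$. Its restriction to $\partial T$ gives the \emph{boundary class} $a\in\pi_m(S^n)$. We write $C(T,L)$ for the number of \emph{fully labeled} $(n+1)$-simplices, those with all $n+2$ labels. The ball is \emph{geometric} if $T$ triangulates a convex polytope by straight simplices, and \emph{PL} if $T$ is a combinatorial ball. Our lower bounds need neither assumption.

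Following \cite{Mus}, let $\mu(m,n,a)$ be the least number of $n$-simplices mapped onto one target facet by a simplicial map $K\to\partial\Delta^{n+1}$ in the class $a$, where $K$ is a smooth triangulation of $S^m$. Number the colors so that this facet is opposite $0$. The cone over $K$ with apex of color $0$ is then a labeled PL ball with the same class and the same count.

The quantitative Sperner lemma \cite[Theorem~1.3]{Mus} gives, for geometric balls,
\begin{equation}\label{eq:comparison}
 C(T,L)\ge\mu(m,n,a)
\end{equation}
when $m=n$, when $m=n+1$, and when $C(T,L)\le2(n+2)$. The same paper shows that a nonzero class with $n\ge2$ and $m-n\in\{1,2\}$ forces $C(T,L)\ge9$.

\subsection{Results}

Let $H$ denote the Hopf invariant, and let $J:\pi_{n-1}(SO(n))\to\pi_{2n-1}(S^n)$ be the $J$-homomorphism.

\begin{thm}[Hopf classes]\label{th:hopf}
Let $n\ge2$, and let $a\in\pi_{2n-1}(S^n)$ have $H(a)\ne0$. Every labeled ball with boundary class $a$ satisfies
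\begin{equation}\label{eq:hopf}
 C(T,L)\ge\binom{2n+1}{n}-1.
\end{equation}
If $a$ lies in the image of $J$, then
\[
 \mu(2n-1,n,a)=\binom{2n+1}{n}-1.
\]
For these classes \eqref{eq:comparison} holds with no restriction on the count, and a PL ball attains \eqref{eq:hopf}.
\end{thm}

The image of $J$ contains the Whitehead square $[\iota_n,\iota_n]$ and the Hopf fibrations, so it realizes every possible Hopf invariant. For $n=2,4,6,8$ it is the whole group, and the minima are $9$, $125$, $1715$, $24309$. The value nine is due to Bludov, Fomin and Musin \cite{BFM} for spheres and to Musin \cite{Mus} for balls. For every even Hopf invariant, Lemma~\ref{lem:whitehead} gives a geometric ball within a factor of two of \eqref{eq:hopf}.

Fomin \cite{Fom} counted maximal simplices over a facet. He proved the lower bound $n^3/6$ and constructed maps with $(n+1)\binom{2n-1}{n}$ such simplices for every possible Hopf invariant. His examples are optimal.

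\begin{thm}[Maximal simplices]\label{th:maximal}
A simplicial map $S^{2n-1}\to S^n$ between triangulated spheres, with $n\ge2$ and nonzero Hopf invariant, sends at least $(n+1)\binom{2n-1}{n}$ maximal simplices onto each target facet.
\end{thm}

For the target $S^2$ the method applies to every nonzero class.

\begin{thm}[The two-sphere]\label{th:two}
Let $m\ge4$ and $0\ne a\in\pi_m(S^2)$. Then
\[
 \mu(m,2,a)\ge\binom{m+2}{3}.
\]
A labeled ball with boundary class $a$ has $C(T,L)\ge20$ if $m=4$, and $C(T,L)\ge(3m^2-m)/2$ if $m\ge5$.
\end{thm}

In particular $\mu(4,2,a)\ge20$, so the equality $\mu(4,2,a)=9$ proposed in \cite[Conjecture~1.5]{Mus} is false.

One would like to have \eqref{eq:comparison} for all classes and all triangulations. This is not possible. For an odd prime $p$, let $\alpha_1\in\pi_{2p}(S^3)$ be an element of order $p$.

\begin{thm}[Failure of the comparison]\label{th:failure}
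Let $l=2p-3$, let $n\ge6$ be even, and put
\[
 m=2n-1+l,\qquad a=[\iota_n,\iota_n]\circ\Sigma^{2n-4}\alpha_1\in\pi_m(S^n).
\]
There is a labeled PL ball with boundary class $a$ for which
\[
 C(T,L)\le\binom{2n+2}{n}\binom{l+6}{5},
 \qquad\text{whereas}\qquad
 \mu(m,n,a)\ge\binom{l+3n/2}{n/2}.
\]
For each even $n\ge12$, the ratio $\mu(m,n,a)/C(T,L)$ tends to infinity with $p$. For a suitable choice of $n=n(p)$, it grows exponentially in $m$.
\end{thm}

The lower bound holds for arbitrary triangulations of $S^m$, so the failure is not caused by the smoothness required in the definition of $\mu$. Our construction does not give geometric balls, and we do not settle \eqref{eq:comparison} for all geometric triangulations. Section~\ref{sec:end} states what it would imply.

Section~\ref{sec:count} proves the counting inequality. Section~\ref{sec:hopf} derives Theorems~\ref{th:hopf}--\ref{th:two} from it, and Section~\ref{sec:failure} proves Theorem~\ref{th:failure}.

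\section{Color cycles and the counting inequality}\label{sec:count}

In this section $(T,L)$ is a labeled ball, $S=\{0,\ldots,n+1\}$, and $k=m-n\ge1$. For $I\subset S$, let $T_I$ be the subcomplex induced by the vertices with labels in $I$. Let $f_I$ be the sum of the barycentric coordinates of $f$ indexed by $I$. Shrinking the other coordinates deforms $\{f_I>1/2\}$ onto $T_I$.

\subsection{Essential sets of colors}

Call a simplex $\sigma$ of any dimension \emph{full} if it carries all labels. Write $\sigma_i$ for its face of color $i$, and call $\alpha=(\dim\sigma_i)_{i\in S}$ its \emph{type}. A maximal full simplex has $|\alpha|=\sum\alpha_i=k$. The \emph{support} of $\alpha$ is $\{i:\alpha_i>0\}$.

The fibre $M=f^{-1}(y)$ over an interior point $y$ has one cell $\prod_i\sigma_i$ for each full simplex. Rescaling the coordinates of each color identifies $f^{-1}(\itr\Delta^{n+1})$ with $M\times\itr\Delta^{n+1}$. The orientation of $T$ thus gives a fundamental $k$-cycle $[M]$; compare \cite[Lemma~2.1]{Mus}.

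Regard an oriented simplex as the wedge product of its vertices. The augmented boundary operator is $\partial=\sum_i d_i$, where $d_i$ removes a vertex of color $i$. These operators anticommute and have square zero. For $A\subset S$, let $D_A$ be the product, in increasing order, of the $d_j$ with $j\notin A$. We abbreviate $D_\emptyset$, $D_{\{i\}}$, $D_{\{i,j\}}$ to $D$, $D_i$, $D_{ij}$. Let $z_\alpha$ be the sum of the coherently oriented maximal simplices of type $\alpha$, and let $e_i$ be the unit vectors.

\begin{lemma}[Color cycles]\label{lem:cycles}
If $|\alpha|=k$, then $Dz_\alpha=0$. If $I$ contains $i$ and the support of $\alpha$, then $D_iz_\alpha$ is a $k$-cycle in $T_I$. Up to sign, its class
\[
 \zeta_I\in H_k(T_I;\Z)
\]
depends only on $I$. When $y_I=\sum_{j\in I}y_j>1/2$, it is the image of $[M]$ under the retraction onto $T_I$.
\end{lemma}

\begin{proof}
No full simplex lies in $\partial T$. Hence, for every nonnegative $\beta$ with $|\beta|=k-1$,
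\[
 \sum_{j\in S}d_jz_{\beta+e_j}=0.
\]
Applying $D_i$ gives $Dz_{\beta+e_i}=0$, which is the first assertion. Applying $D_{ij}$ gives
\begin{equation}\label{eq:exchange}
 D_jz_{\beta+e_i}=\pm D_iz_{\beta+e_j}.
\end{equation}
Let $w$ be any chain of type $\alpha$ with $Dw=0$. For distinct $i,j\in I$, the chains $D_iw$ and $D_{ij}w$ lie in $T_I$, and
\begin{equation}\label{eq:homologous}
 \partial D_iw=\pm Dw=0,\qquad \partial D_{ij}w=\pm D_iw\pm D_jw.
\end{equation}
Equations \eqref{eq:exchange} and \eqref{eq:homologous} connect all admissible pairs $(i,\alpha)$.

On $M$, the retraction onto $T_I$ is linearly homotopic to the projection of each cell onto its factor $\sigma_i$. This projection is a homeomorphism on cells of type $ke_i$ and lowers the dimension of the other $k$-cells. It therefore sends $[M]$ to $\pm D_iz_{ke_i}$.
\end{proof}

We call a nonempty set $I$ \emph{essential} if $\zeta_I\ne0$, and \emph{inessential} otherwise. A nonempty subset of an essential set is essential. For $k=1$ and a single color, $\zeta_I$ is the class of the monochromatic cycle used in \cite{Mus}.

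\subsection{Product tensors}

From now on, spans are taken over $\R$. A family of nonzero vectors \emph{splits} if it can be partitioned into two nonempty subfamilies whose spans meet only in zero. The splitting theorem of Lovitz and Petrov \cite[Theorem~4]{LP} states the following. If a finite family of nonzero product tensors does not split, and its $i$th factors span a space of dimension $r_i$, then the family spans a space of dimension at least $1+\sum_i(r_i-1)$.

\begin{lemma}[An unsplit relation]\label{lem:unsplit}
Let $|\alpha|=k$, and suppose that the support $I$ of $\alpha$ is essential. There is a set $E$ of maximal simplices of type $\alpha$ such that:
\begin{enumerate}
\item the tensors $t(\sigma)=\bigotimes_{i\in I}\partial\sigma_i$, $\sigma\in E$, are linearly dependent and do not split;
\item for each $i\in I$, the vectors $\partial\sigma_i$, $\sigma\in E$, span a space of dimension at least $\alpha_i+1$.
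\end{enumerate}
Moreover, $|E|\ge k+2$.
\end{lemma}

\begin{proof}
Choose an inclusion-minimal set $E$ such that the corresponding part $w$ of $z_\alpha$ satisfies $Dw=0$ and $[D_iw]\ne0$ in $H_k(T_I;\Z)$. By \eqref{eq:homologous}, the last condition is the same for all $i\in I$. Since $D\sigma=\pm t(\sigma)$, the tensors are dependent. A splitting would write $w=w_1+w_2$ with $Dw_1=Dw_2=0$. One of the summands would have nonzero class, contrary to minimality.

The tensor
\[
 D_iw=\sum_{\sigma\in E}\pm\,\sigma_i\otimes\bigotimes_{j\in I\setminus\{i\}}\partial\sigma_j
\]
is nonzero and is killed by $d_i$. A suitable linear functional on the other factors turns it into a nonzero $\alpha_i$-cycle composed of faces $\sigma_i$. Take such a cycle with minimal support. It has at least $\alpha_i+2$ simplices, since any one of them has a different neighbour across each facet. By minimality, any $\alpha_i+1$ of them have independent boundaries. This proves (2).

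The splitting theorem now shows that the $t(\sigma)$ span a space of dimension at least $k+1$. They are dependent, so $|E|\ge k+2$.
\end{proof}

For a set $\tau$ of vertices, let $W(\tau)\subset\R^\tau$ be the space of vectors with coordinate sum zero. Let $V_i$ be the set of vertices of color $i$, and put
\[
 Q_I=\sum_{\sigma\text{ full}}\ \bigotimes_{i\in I}W(\sigma_i)
 \ \subset\ \bigotimes_{i\in I}W(V_i).
\]

\begin{lemma}[Rank bound]\label{lem:rank}
If $I$ is essential and $|I|=j\le k$, then $\dim Q_I\ge\binom{k+1}{j}$.
\end{lemma}

We count leading terms in generic coordinates, as in algebraic shifting \cite{BK}. The middle step is the stabilizer argument familiar from linear versions of Kneser's theorem \cite{HLX}.

\begin{proof}
\emph{Leading indices.} Write $I=\{1,\ldots,j\}$. On each $W(V_i)$ choose generic linear coordinates $x_1,x_2,\ldots$, so that $x_1,\ldots,x_b$ are coordinates on $W(\tau)$ whenever $|\tau|=b+1$. For $b\ge1$, let $p(\tau)\in W(\tau)$ be the vector with
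\[
 x_1=\cdots=x_{b-1}=0,\qquad x_b=1.
\]
Distinct sets $\tau,\tau'$ of the same size give distinct vectors. Otherwise the common vector would lie in $W(\tau\cap\tau')$, where $x_1,\ldots,x_{b-1}$ have no nonzero common zero.

Tensor coordinates are indexed by $\gamma\in\Z_{\ge1}^j$. The \emph{leading index} of a nonzero tensor is its lexicographically first index with a nonzero coefficient. Tensors with distinct leading indices are independent. There are $\binom{k+1}{j}$ indices with $|\gamma|\le k+1$, and we shall find at least that many leading indices in $Q_I$.

Every type with support $I$ and sum $k$ occurs in $T$, since $I$ is essential. Passing to faces gives a full simplex $\sigma$ of each type $\gamma$ with support $I$ and $|\gamma|<k$. The tensor $\bigotimes_i p(\sigma_i)\in Q_I$ has leading index $\gamma$.

For $\alpha\in\Z_{\ge1}^j$ with $|\alpha|=k$, let $c$ be the last position with $\alpha_c>1$, or $c=1$ if there is none. Put
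\[
 B_\alpha=\{\gamma\in\Z_{\ge1}^j:\gamma_i=\alpha_i\text{ for }i<c,\ \gamma_c\ge\alpha_c\}.
\]
These sets partition the indices with $|\gamma|\ge k$. Indeed, $\alpha$ is recovered from $\gamma$ by lowering entries from the right, never below one, until their sum is $k$. Exactly $j-c+2$ members of $B_\alpha$ have sum at most $k+1$, namely $\alpha$ and the $\alpha+e_i$ with $i\ge c$. It remains to find $j-c+2$ leading indices in each $B_\alpha$.

\emph{Growth of products.} Take $E$ from Lemma~\ref{lem:unsplit}. Let $U_i\subset\R^E$ consist of the functions $\sigma\mapsto\ell(\partial\sigma_i)$ with $\ell$ linear. A product of subspaces of $\R^E$ means the span of their pointwise products. Then $P=U_1\cdots U_j$ consists of the linear functions of $t(\sigma)$.

No nonconstant function $u$ satisfies $uP\subset P$. Otherwise the indicator of a level set of $u$, being a polynomial in $u$, would preserve $P$, and the tensors would split.

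Let $P'$ be the product of some of the $U_i$; the empty product is the space of constants. Let $U\subset\R^E$ have dimension at least two and contain a nowhere zero function $u_0$. Then
\begin{equation}\label{eq:growth}
 \dim(UP')>\dim P'.
\end{equation}
For otherwise $UP'=u_0P'$. Each $u/u_0$ with $u\in U$ would then preserve $P'$, hence $P$, and would be constant.

By Lemma~\ref{lem:unsplit}(2), each $U_i$ is an admissible choice of $U$. So is the space $U'$ of linear functions of $p(\sigma_c)$: it contains the constant $1$, and $p(\sigma_c)$ is not constant on $E$. Repeated use of \eqref{eq:growth} gives
\[
 \dim(U'U_{c+1}\cdots U_j)\ge j-c+2.
\]
For $i>c$, the face $\sigma_i$ is an edge, and $p(\sigma_i)$ is a nonzero multiple of $\partial\sigma_i$. Therefore the tensors $p(\sigma_c)\otimes\cdots\otimes p(\sigma_j)$, $\sigma\in E$, span a space of dimension at least $j-c+2$.

\emph{Conclusion.} The tensors $\bigotimes_{i\in I}p(\sigma_i)\in Q_I$, $\sigma\in E$, involve only indices $\gamma\ge\alpha$, in the coordinatewise order. Among these indices, the members of $B_\alpha$ come first lexicographically. The coefficients on $B_\alpha$ are those of $p(\sigma_c)\otimes\cdots\otimes p(\sigma_j)$. Gaussian elimination thus produces at least $j-c+2$ leading indices in $B_\alpha$.
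\end{proof}

\subsection{The counting inequality}

\begin{prop}\label{prop:count}
Suppose that some set of colors is essential, and fix $i_0\in S$. Let $\varepsilon_j$ be the number of essential $j$-sets, with $\varepsilon_0=1$. Let $\varepsilon'$ be the number of essential $(k+1)$-sets containing $i_0$. Then
\[
 C(T,L)\ge\sum_{j=0}^k\varepsilon_j\binom{k+1}{j}+\varepsilon'.
\]
\end{prop}

\begin{proof}
Let $\mathcal C$ be the span of the fully labeled $(n+1)$-simplices, a space of dimension $C(T,L)$. Let $\mathcal A$ be the family of all sets counted by $\varepsilon_0,\ldots,\varepsilon_k$ and $\varepsilon'$. For $I\in\mathcal A$ we construct $\mathcal C_I\subset\mathcal C$ such that
\begin{equation}\label{eq:triangular}
 D_I\text{ is injective on }\mathcal C_I,\qquad
 D_A\mathcal C_I=0\ \text{ for }A\in\mathcal A,\ A\not\supset I.
\end{equation}
The sum of these spaces is then direct. Indeed, given a nontrivial relation, apply $D_A$ with $A$ inclusion-minimal among its nonzero terms.

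Let $\mathcal C_\emptyset$ be spanned by one fully labeled simplex. If $1\le|I|\le k$, then $Q_I$ is spanned by tensors $\bigotimes_{i\in I}(u_i-v_i)$ with $u_i,v_i\in\sigma_i$ for one full simplex $\sigma$. Choose $v_i\in\sigma_i$ for $i\notin I$ as well. The chain
\[
 \bigwedge_{i\in I}(u_i-v_i)\wedge\bigwedge_{i\notin I}v_i\in\mathcal C
\]
is killed by each $d_i$ with $i\in I$. Up to sign, $D_I$ sends it to the given tensor. Lifting a basis of $Q_I$ in this way gives $\mathcal C_I$, of dimension at least $\binom{k+1}{|I|}$ by Lemma~\ref{lem:rank}.

If $|I|=k+1$, put $I'=I\setminus\{i_0\}$ and $\alpha=\sum_{i\in I'}e_i$. Let $\mathcal C_I$ be spanned by
\[
 w=\Bigl(\prod_{i\in I'}d_i\Bigr)z_\alpha\in\mathcal C.
\]
We have $D_Iw=\pm D_{i_0}z_\alpha\ne0$, because $I$ is essential. Also $D_Aw=0$ unless $A\supset I'$, and $D_{I'}w=\pm Dz_\alpha=0$. The only member of $\mathcal A$ properly containing $I'$ is $I$. This proves \eqref{eq:triangular}, and adding dimensions finishes the proof.
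\end{proof}

\begin{cor}\label{cor:count}
If some set of $t$ colors is essential, then
\[
 C(T,L)\ge\binom{k+1+t}{t}-\binom{t-1}{k+1}.
\]
\end{cor}

\begin{proof}
Choose $i_0$ in this set. Then $\varepsilon_j\ge\binom tj$ and $\varepsilon'\ge\binom{t-1}{k}$. By Vandermonde's identity, Proposition~\ref{prop:count} gives the lower bound $\binom{k+1+t}{t}-\binom{t}{k+1}+\binom{t-1}{k}$, which is the stated number.
\end{proof}

\section{Hopf classes and the two-sphere}\label{sec:hopf}

\subsection{Complementary sets of colors}

The next lemma extends the argument of \cite[Proposition~5.4]{Mus}, which treats two single colors in dimension four. A related vanishing criterion for spheres appears in \cite[Section~3]{Fom}.

\begin{lemma}[Inessential sets intersect]\label{lem:intersect}
Let $a$ be the boundary class of a labeled ball, with $m>n\ge2$. Suppose either that $m=2n-1$ and $H(a)\ne0$, or that $n=2$ and $a\ne0$. Then any two inessential sets of colors intersect.
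\end{lemma}

\begin{proof}
A superset of an inessential set is inessential. It therefore suffices to exclude an inessential pair $I$, $S\setminus I$.

Attach $T$ to $S^n=\partial\Delta^{n+1}$ by the boundary map, obtaining the mapping cone $Y$ of $a$. The map $f$ and the inclusion of $S^n$ define $F:Y\to\Delta^{n+1}$. Restriction identifies $H^n(Y;\Z)$ with $H^n(S^n;\Z)$; let $u$ be a generator.

Put $O=\{F_I>1/2\}$ and $A=O\setminus S^n$. The set $O\cap S^n$ is an open $n$-disc. The set $A$ is the interior of the manifold $\{f_I>1/2\}$, so it is homotopy equivalent to $T_I$. Consider the exact sequence with compact supports and Poincar\'e duality,
\[
 H_c^n(O)\longrightarrow H_c^n(O\cap S^n)
 \xrightarrow{\ \delta\ }H_c^{n+1}(A)\cong H_k(T_I).
\]
By naturality under $F$, the map $\delta$ sends a generator to the pullback of the orientation class of $\{y\in\itr\Delta^{n+1}:y_I>1/2\}$. Its dual is the fibre class $\pm\zeta_I$. If $I$ is inessential, the generator therefore lifts to $H_c^n(O)$. The image of the lift in $H^n(Y)$ is $\pm u$, so $u$ vanishes on $\{F_I\le1/2\}$.

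If $S\setminus I$ is also inessential, then $u$ vanishes on $\{F_I\ge1/2\}$ as well. These two closed sets cover $Y$, so $u^2=0$. When $m=2n-1$, this says that $H(a)=0$.

When $n=2$, take the complex line bundle with Chern class $u$. It is trivial over each of the two closed sets. Extending trivializing sections gives two global sections with no common zero. They define a map $Y\to\mathbb{CP}^1$ of degree $\pm1$ on $S^2$, and hence $a=0$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of the inequality \eqref{eq:hopf}]
Here $k=n-1$. If some singleton is inessential, its complement is essential by Lemma~\ref{lem:intersect}. Corollary~\ref{cor:count} with $t=n+1$ gives \eqref{eq:hopf}.

Suppose that all singletons are essential, so $\varepsilon_1=n+2$. Put $b_j=\binom{n+1}{j}$. Put $w_j=\binom nj$ for $j<n$, and $w_n=0$. Let $2\le j\le(n+2)/2$ and $j'=n+2-j$.

The Erd\H os--Ko--Rado theorem \cite{EKR} says that an intersecting family of $j$-subsets of an $s$-set, with $2j\le s$, has at most $\binom{s-1}{j-1}$ members. Together with Lemma~\ref{lem:intersect}, it gives $\varepsilon_j\ge b_j$. Each complementary pair contains an essential set, so
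\[
 \varepsilon_j+\varepsilon_{j'}\ge\binom{n+2}{j}=b_j+b_{j'}.
\]
Also $w_j\ge w_{j'}$. For $j=2$ this is clear, and for $j\ge3$ it is the inequality $\binom nj\ge\binom n{j-2}$. Consequently
\[
 (\varepsilon_j-b_j)w_j+(\varepsilon_{j'}-b_{j'})w_{j'}
 \ge(\varepsilon_j-b_j)(w_j-w_{j'})\ge0.
\]
The pairs $\{j,j'\}$ partition $\{2,\ldots,n\}$. Proposition~\ref{prop:count} now yields
\[
 C(T,L)\ge\sum_{j=0}^{n-1}b_jw_j+(\varepsilon_1-b_1)w_1
 =\binom{2n+1}{n}-(n+1)+n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:maximal}]
Label the vertices of the chosen target facet by $1,\ldots,n+1$, and all other target vertices by $0$. This composes the given map with a map of degree $\pm1$ onto $\partial\Delta^{n+1}$, and changes neither the count nor the Hopf invariant.

Form the cone with apex of color $0$. The apex is the only vertex of color $0$ in any full simplex, so $\{0\}$ is inessential. By Lemma~\ref{lem:intersect}, the set $\{1,\ldots,n+1\}$ is essential. There are $\binom{2n-1}{n}$ types of sum $n-1$ supported in it. By Lemma~\ref{lem:unsplit}, each belongs to at least $n+1$ maximal simplices.
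\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Here $k=m-2\ge2$. If a singleton is inessential, the other three colors form an essential set, and Corollary~\ref{cor:count} gives $C(T,L)\ge\binom{m+2}{3}$. This applies to the cone over any spherical representative, which proves the bound for $\mu$.

Otherwise all four singletons are essential. At least three pairs are essential, one from each partition of the colors into two pairs. Proposition~\ref{prop:count} gives
\[
 C(T,L)\ge1+4(m-1)+3\binom{m-1}{2}=\frac{3m^2-m}{2}.
\]
The smaller of the two bounds is $20$ for $m=4$, and $(3m^2-m)/2$ for $m\ge5$.
\end{proof}

\subsection{Tubes and geometric examples}

The following construction is that of \cite[Lemma~2.6]{Mus} and \cite[Section~4]{Fom}. We recall it to record the count in every dimension.

\begin{lemma}[A tube around a sphere]\label{lem:tube}
Suppose that $a\in\pi_{k+r}(S^r)$ is the Pontryagin--Thom class of a framed smooth embedding of the standard $S^k$ in $S^{k+r}$. Then
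\[
 \mu(k+r,r,a)\le\binom{k+r+2}{r+1}-\binom{r}{k+1}.
\]
\end{lemma}

\begin{proof}
Triangulate the normal disc $D^r$ as a central simplex, labeled $1,\ldots,r+1$, inside a collar whose remaining vertices have label $0$. This defines a map of degree $\pm1$ from $D^r/\partial D^r$ to $\partial\Delta^{r+1}$, and we order the labels to make the degree one. Give $\partial\Delta^{k+1}\times D^r$ the staircase triangulation and the labels of the second factor. Carry it into $S^{k+r}$ by the framing. Extend it to a smooth triangulation \cite[Theorem~10.6]{Mun}, using the label $0$ outside the tube.

The resulting map represents $a$. Its $r$-faces over $[1,\ldots,r+1]$ correspond to weakly increasing sequences of $r+1$ vertices of $\Delta^{k+1}$ that omit at least one vertex. Their number is the stated one.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:hopf}]
A class in the image of $J$ is represented by a framing of the standard $S^{n-1}\subset S^{2n-1}$. Lemma~\ref{lem:tube} gives $\mu\le\binom{2n+1}{n}-1$. Applying \eqref{eq:hopf} to cones gives the reverse inequality, and the cone over a minimizing sphere attains the bound.
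\end{proof}

The next example keeps the framing trivial and puts the Hopf invariant in the complement of the tube.

\begin{lemma}[A geometric ball]\label{lem:whitehead}
For $n\ge2$ and $d\in\Z$, there is a geometric labeled ball with boundary class $d[\iota_n,\iota_n]$ and
\[
 C(T,L)=\binom{2n+2}{n}-(n+1).
\]
It may be chosen to triangulate $P_0\times P_1\subset\R^n\times\R^n$, where $P_0$ is any convex polytope containing $\conv(0,e_1,\ldots,e_n)$ in its interior and $P_1$ is a simplex. On every full simplex, $f_i$ equals the $i$th Euclidean coordinate for $1\le i\le n$.
\end{lemma}

\begin{proof}
Let $B\subset\R^n$ be a simplex with the origin in its interior, and let $\|\cdot\|$ be its gauge. Put $P_1=3B$ and $P=P_0\times P_1$. Realize $\Delta^{n+1}$ as $\conv(0,e_1,\ldots,e_{n+1})$, and set
\[
 \theta(t,w)=(t,\|w\|-1),\qquad
 X=\theta^{-1}(\Delta^{n+1})\cong\partial B\times\Delta^{n+1}.
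\]
Triangulate $P_0\times[-1,2]$ geometrically with $\Delta^{n+1}$ as a simplex. The map $\theta$ is affine over each cone on a face of $B$, so this triangulation pulls back to a polyhedral subdivision of $P$. Take a pulling triangulation \cite{DRS}, ordering the vertices of $X$ lexicographically. It restricts to the staircase triangulation of $X$. Label $X$ by $\theta$. As in Lemma~\ref{lem:tube}, it has $\binom{2n+2}{n+2}-(n+1)$ fully labeled simplices.

In $S^{2n}=\R^{2n}\cup\{\infty\}$, the set $X$ is the standard tube obtained by spinning a ball in a half-space. Its closed complement is $D^n\times S^n$, and $\theta|_{\partial X}$ is the projection to $S^n$. Remove one interior point from this complement. Collapsing $\partial D^n$ maps the remainder to a punctured $S^n\times S^n$, which retracts onto $S^n\vee S^n$. Map the first sphere to $S^n$ with degree $d$, and the second by the identity.

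This extends $\theta|_{\partial X}$, and its class around the puncture is $\pm d[\iota_n,\iota_n]$. Move the puncture to $\infty$ by a homeomorphism fixed on $\partial X$. We obtain a map $P\setminus\itr X\to\partial\Delta^{n+1}$ with this class on $\partial P$. Zeeman's relative simplicial approximation theorem \cite{Zee} makes it simplicial by a geometric subdivision, leaving $\partial X$ and its labels unchanged. No full simplex is added. The orientation of $P$ fixes the sign.
\end{proof}

\section{Failure of the comparison for PL balls}\label{sec:failure}

Fix an odd prime $p$ and put $l=2p-3$. The stable class of $\alpha_1$ generates the $p$-primary part $\Z/p$ of $\pi_l^S$. It is detected by the Steenrod operation $P^1$ and lies in the image of the stable $J$-homomorphism \cite{Toda,Adams}.

We build a ball in which only five colors vary along the $l$ extra dimensions of the fibre. We then show that a spherical representative has an essential set containing about half of its colors.

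\subsection{A small representative on the four-sphere}

Let $G_q$ be the space of degree-one self-maps of $S^{q-1}$, and let $G$ be the limit of these spaces. For $q\ge3$, the closed complement of a framed knot $S^l\times D^q\subset S^{l+q}$ is homotopy equivalent to a meridian $S^{q-1}$. Restricting this equivalence to $S^l\times S^{q-1}$ gives an element of $\pi_l(G_q)$.

We use the following part of Haefliger's exact sequence for framed knots \cite[\S\S4--5]{Hae}, which builds on Levine's work \cite{Lev}. \emph{If an element of $\pi_l(G_q)$ maps to zero in $\pi_l(G,SO)$, then it arises in this way from a framed smooth embedding of the standard $S^l$.}

\begin{lemma}[A framed knot]\label{lem:knot}
We have $\mu(l+4,4,\Sigma\alpha_1)\le\binom{l+6}{5}$.
\end{lemma}

\begin{proof}
Alter the projection $S^l\times S^3\to S^3$ by $\alpha_1$ on the top cell, obtaining a map $\psi$. Its class in $\pi_l(G_4)$ maps to $\pm\alpha_1$ in $\pi_l(G)=\pi_l^S$, and hence to zero in $\pi_l(G,SO)$. There is therefore a framed knot $S^l\times D^4\subset S^{l+4}$ such that $\psi$ extends over its closed complement.

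Insert a collar between the tube and the complement. The projection on one end of the collar and $\psi$ on the other extend over the collar minus an open ball, with class $\pm\alpha_1$ on the boundary of that ball. Use the projection to $D^4$ on the tube. We obtain a map of pairs
\[
 (D^{l+4},\partial D^{l+4})\longrightarrow(D^4,S^3)
\]
with boundary class $\pm\alpha_1$. The induced map of quotients represents $\pm\Sigma\alpha_1$, and it is the Pontryagin--Thom collapse of the knot. Apply Lemma~\ref{lem:tube}, reflecting the source if necessary.
\end{proof}

\subsection{Composition with the Whitehead square}

\begin{lemma}[Composition]\label{lem:composition}
Let $n\ge5$. Let $g:K\to\partial\Delta^5$ be a simplicial map from a PL $(l+4)$-sphere, representing $\gamma$, with $N$ four-faces over $[1,\ldots,5]$. There is a labeled PL ball with boundary class $[\iota_n,\iota_n]\circ\Sigma^{2n-5}\gamma$ and
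\[
 C(T,L)\le N\binom{2n+2}{n}.
\]
If $K$ is a geometric subdivision of the boundary of a convex polytope, this ball is geometric.
\end{lemma}

\begin{proof}
\emph{The ball.} In $\R^5$ put $v_i=2e_i$ for $1\le i\le5$, and $v_0=-\sum_{i=1}^5v_i$. Let $\Omega$ be the convex hull of these points. Apply Lemma~\ref{lem:whitehead} with $d=1$ and $P_0=\Omega\times[-2,2]^{n-5}$. This gives a labeled triangulation $T_0$ of a polytope $\Omega\times P'$, where $\dim P'=2n-5$.

Map the cone $cK$ simplicially to $\Omega$, sending the apex to the origin and vertices of label $i$ to $v_i$. Taking the product with the identity gives
\[
 \Psi:cK\times P'\longrightarrow\Omega\times P'.
\]
The source is a PL ball, and a convex polytope in the geometric case. On boundaries, $\Psi$ represents $\pm\Sigma^{2n-5}\gamma$.

For simplices $\kappa\in K$ and $\tau\in T_0$, the sets $(c\kappa\times P')\cap\Psi^{-1}(\tau)$ are convex polytopes. With their faces they subdivide the source. Triangulate this subdivision without new vertices. Give each vertex $x$ the label of some vertex of the smallest simplex of $T_0$ containing $\Psi(x)$.

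If a boundary simplex maps into $\tau\in\partial T_0$, its labels are among those of $\tau$. The new boundary map is thus linearly homotopic in $\partial\Delta^{n+1}$ to the composite of $\Psi$ with the old one. With a suitable orientation it has the required class.

\emph{The count.} A fully labeled simplex lies in a cell with $\tau$ full. On such a $\tau$, the first five Euclidean coordinates are $f_1,\ldots,f_5\ge0$. A point of the cell therefore has no weight on vertices of $\kappa$ of label $0$. Let $x_v$ be its remaining weights on $\kappa$, and let $q_u$ be the barycentric coordinates of its image in $\tau$. The cell is defined by
\[
 x_v,q_u\ge0,\qquad \sum_uq_u=1,\qquad
 2\sum_{L(v)=i}x_v=\sum_{L(u)=i}q_u\quad(1\le i\le5).
\]
Each vertex of this polytope lies over a vertex $u$ of $\tau$ and receives its label. If $L(u)\in\{1,\ldots,5\}$, it is specified by $u$ and a vertex of $\kappa$ with the same label. Otherwise it is specified by $u$ alone.

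Hence a fully labeled simplex is determined by a fully labeled simplex of $T_0$ and a face of $K$ over $[1,\ldots,5]$. This proves the bound.
\end{proof}

\subsection{The spherical lower bound}

Let $n,m,a$ be as in Theorem~\ref{th:failure}, so that $k=m-n=n+l-1$.

We use Kervaire's description of the generalized Hopf invariant \cite{Ker}. Let $N,N'\subset\R^m$ be two framed regular fibres of a smooth map $S^m\to S^n$. Their framings give stable maps $S^k\to N_+$ and $S^k\to N'_+$. Compose the smash product of these maps with the Gauss map $(x,x')\mapsto(x-x')/|x-x'|$. The resulting stable class
\begin{equation}\label{eq:linking}
 \lambda:S^{2k}\longrightarrow(N\times N')_+\longrightarrow S^{m-1}
\end{equation}
is, up to sign, the stable suspension of the generalized Hopf invariant. The class $a$ is the composite of a suspension of $\alpha_1$ with a map of Hopf invariant $\pm2$. Hence $\lambda=\pm2\alpha_1$.

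\begin{lemma}[One half is essential]\label{lem:half}
Let $h:K\to\partial\Delta^{n+1}$ represent $a$, where $K$ is any triangulation of $S^m$. Form the cone with apex of color $0$. In every partition of $\{1,\ldots,n+1\}$ into two nonempty sets $I,I'$, at least one set is essential.
\end{lemma}

\begin{proof}
The open sets $A=\{h_I>1/2\}$ and $A'=\{h_{I'}>1/2\}$ of $S^m$ are disjoint. They retract onto the subcomplexes $T_I$ and $T_{I'}$ of the cone. Remove a point outside both, so that they lie in $\R^m$.

Approximate $h$ by a smooth map. Choose regular values $y,y'$ in the interior of the facet opposite $0$, with $y_I>3/4$ and $y'_{I'}>3/4$. For a close approximation, their fibres satisfy $N\subset A$ and $N'\subset A'$. By Lemma~\ref{lem:cycles}, the stable maps
\[
 \xi:S^k\to A_+,\qquad \xi':S^k\to A'_+
\]
have Hurewicz images $\pm\zeta_I$ and $\pm\zeta_{I'}$. The Gauss map is defined on all of $A\times A'$. Thus \eqref{eq:linking} factors as
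\[
 S^{2k}\xrightarrow{\ \xi\wedge1\ }Z=A_+\wedge S^k\xrightarrow{\ \beta\ }S^{m-1},
\]
where $\beta$ factors through $1\wedge\xi'$.

Suppose that both sets are inessential. Then $\xi\wedge1$ and $\beta$ induce zero in cohomology modulo $p$. The generator of $H^{m-1}(S^{m-1};\Z/p)$ extends to a class $u$ on the mapping cone of $\beta$. The class $P^1u$ comes from $\Sigma Z$, so its pullback to the mapping cone of $\lambda$ is zero. This is impossible, since $P^1$ detects $\pm2\alpha_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:failure} and open questions}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:failure}]
A smooth triangulation of the standard sphere is a PL sphere. Lemmas~\ref{lem:knot} and~\ref{lem:composition} therefore give the required ball.

For the lower bound, take any spherical representative of $a$ and any target facet. Divide the colors of the facet into sets of sizes $n/2$ and $n/2+1$. By Lemma~\ref{lem:half}, some set of $n/2$ colors is essential. Since $k+1=n+l$, Corollary~\ref{cor:count} gives the count at least $\binom{l+3n/2}{n/2}$.

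For fixed $n$, the two bounds are polynomials in $l$ of degrees $5$ and $n/2$. The ratio therefore tends to infinity when $n\ge12$. If $l\ge32n$, then
\begin{equation}\label{eq:gap}
 \binom{l+3n/2}{n/2}\Big/\binom{2n+2}{n}
 \ge\frac{(2l/n)^{n/2}}{4^{n+1}}\ge2^{n-2}.
\end{equation}
Take $n$ to be the largest even integer not exceeding $l/32$. The ratio is then at least $2^{n-2}/\binom{l+6}{5}$, which is exponential in $m$.
\end{proof}

The only step of this construction that is not geometric is Lemma~\ref{lem:knot}. Suppose that \eqref{eq:comparison} holds for all geometric balls. Then Lemma~\ref{lem:composition} and \eqref{eq:gap} imply that every representative of $\Sigma\alpha_1\in\pi_{2p+1}(S^4)$ on a geometric subdivision of a polytope boundary has exponentially many faces, in $p$, over each facet. Smooth representatives need only $O(p^5)$. We do not know whether such a gap exists.

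Two further questions remain. Theorem~\ref{th:hopf} does not determine $\mu$ for Hopf classes outside the image of $J$. For the nonzero class in $\pi_4(S^2)$, Theorem~\ref{th:two} and the upper bound of \cite{Mus} leave the range $20\le\mu(4,2,a)\le63$.

\end{document}
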